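\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\HH}{\mathscr{H}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Cas}{\mathcal{C}}

\title[The minimal representation of $SU(n,m)$ under $SO(n,m)$]
{A short proof of the branching law from $SU(n,m)$ to $SO(n,m)$ for the minimal holomorphic representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give an elementary proof of Sepp\"anen's theorem on the restriction of the minimal holomorphic representation of $SU(n,m)$ to $SO(n,m)$. The $S(O(n)\times O(m))$-invariants are averages of powers of one matrix entry, so the Casimir operator has to be applied to a single monomial only. A binomial series then gives the spherical functions of the decomposition in closed form, and the intertwining operator is written down from them. The same formulas yield Sepp\"anen's realisation of a discrete summand for $n-m>2$.
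\end{abstract}

\maketitle

\section{Introduction}

A branching law describes how an irreducible representation decomposes under a subgroup. For representations on spaces of holomorphic functions on a bounded symmetric domain, a natural subgroup to take is the stabiliser of a real form of the domain. The spectrum is then mainly continuous, and the problem is to find the Plancherel measure.

For the minimal holomorphic representation of $G=SU(n,m)$ and the subgroup $H=SO(n,m)$, this problem was solved by Sepp\"anen (\cite{S}, Thm.~9; we use the numbering of the arXiv version). The Plancherel measure is the orthogonality measure of a family of continuous dual Hahn polynomials. He finds it by diagonalising the Casimir operator on the invariants of $L=S(O(n)\times O(m))$, a method used earlier for tensor products by \O rsted and Zhang (\cite{OZ}) and by Zhang (\cite{Z1}). He expands the invariants as symmetric polynomials in $m$ variables and applies the radial part of the Laplace--Beltrami operator of $H/L$ to them. The passage to the group rests on a general decomposition theorem from \cite{S2} and on the Gelfand theory of the algebra of bi-invariant functions.

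There are two other approaches to such decompositions. Neretin (\cite{N}) obtains the Plancherel formula for a general parameter from a matrix beta integral, the spherical inversion formula for $H/L$, and an analytic continuation. One can also place the minimal representation inside the oscillator representation and use Howe's decomposition under the dual pair $(O(n,m),SL(2,\mathbb R))$ (\cite{H}). This leads to a tensor product of a lowest and a highest weight module of $\mathfrak{su}(1,1)$, whose Clebsch--Gordan coefficients are continuous dual Hahn polynomials (Groenevelt and Koelink, \cite{GK}).

In this paper we keep the idea of diagonalising the Casimir operator, but replace both steps of the proof in \cite{S}. First, every homogeneous invariant is a multiple of the $L$-average of a monomial $z_{11}^{2k}$. Its norm is given by the reproducing property, and the Casimir operator can be applied before averaging. No radial parts, highest weights or Fock norms are needed. Second, we show that the compression of a group element to the invariants is multiplication by an explicit function $x\mapsto\phi_x(h)$. It is then immediate that each $\phi_x$ is a positive definite spherical function, and no decomposition theorem, inversion formula or duality theorem is needed. The series that we sum to find $\phi_x$ is the analogue of an expansion in \cite{Z1}. Apart from the existence of the minimal representation and textbook analysis, we quote only the recurrence and orthogonality relations of the polynomials, as \cite{S} also does.

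Section 2 fixes the notation, and Section 3 describes the invariants. Section 4 ends with the main theorem, Theorem \ref{main}. In Section 5 we deduce the second theorem of Sepp\"anen (\cite{S}, Thm.~21), which realises one discrete summand on the boundary of the domain.

\section{Preliminaries}

Throughout, $n\geq m\geq1$ and $n\geq2$. (The last condition is implicit in \cite{S}. For $n=m=1$ the group $L$ acts trivially, and the invariants used there span only the even functions.) Integrals over spheres and over $L$ refer to the invariant probability measures. We write $E_{ij}$ for the matrix units, $\mathbb N=\{0,1,\dots\}$, and $(t)_k=t(t+1)\cdots(t+k-1)$.

\subsection{The minimal representation}
Let $\DD$ be the set of complex $n\times m$ matrices of operator norm less than one, and $\XX$ the set of its real points. The group $G$ acts on $\DD$ by
\[
hz=(Az+B)(Cz+D)^{-1},\qquad h=\begin{pmatrix}A&B\\C&D\end{pmatrix},
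\]
and $\XX=H\cdot0\cong H/L$. The kernel
\[
K(z,w)=K_w(z)=\det(I_n-zw^*)^{-1}
\]
is positive definite (cf.\ \cite{FK}). The Hilbert space $\HH$ of holomorphic functions that it defines carries the minimal representation $\pi$, with multiplier $\det(Cz+D)^{-1}$. In \cite{S} this is regarded as a projective representation. On $H$ we choose the sign so that $L$ fixes the constants:
\[
\pi(h)f(z)=\delta(h^{-1},z)^{-1}f(h^{-1}z),\qquad
\delta(h,z)=\operatorname{sgn}(\det D)\det(Cz+D).
\]
The cocycle $\delta$ has no zeros on $\overline\DD$, is positive on $\overline\XX$, and satisfies
\begin{equation}\label{kernel}
K(hz,hw)=\delta(h,z)K(z,w)\overline{\delta(h,w)}.
\end{equation}
Hence
\begin{equation}\label{coherent}
\pi(h)K_w=\overline{\delta(h,w)}^{\,-1}K_{hw},\qquad
\pi(h)1=|\det D|^{-1}K_{BD^{-1}}.
\end{equation}
A function orthogonal to all $\pi(h)1$, $h\in H$, therefore vanishes on $\XX$, and so on $\DD$. Thus \emph{the vector $1$ is cyclic for $H$} (cf.\ \cite{S2}).

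\subsection{Continuous dual Hahn polynomials}
Put
\[
a=\frac{n+m-2}{4},\qquad b=\frac12+\frac{n-m}{4},\qquad c=\frac12-\frac{n-m}{4},
\]
so that $a+b=\frac n2$, $a+c=\frac m2$ and $b+c=1$. On the set
\[
\Sigma=(0,\infty)\cup\{i(c+j)\mid j\in\mathbb N,\ c+j<0\}
\]
define a measure $\mu$ by
\begin{align*}
\int_\Sigma f\,d\mu={}&\frac{1}{2\pi\Gamma(\frac n2)\Gamma(\frac m2)}\int_0^\infty
\left|\frac{\Gamma(a+ix)\Gamma(b+ix)\Gamma(c+ix)}{\Gamma(2ix)}\right|^2f(x)\,dx\\
&+\sum_{c+j<0}w_j\,f(i(c+j)),\\
w_j={}&\frac{\Gamma(a-c)\Gamma(b-c)}{\Gamma(-2c)}\,
\frac{(-1)^j(2c)_j(c+1)_j(c+a)_j(c+b)_j}{(c)_j(c-a+1)_j(c-b+1)_j\,j!}.
\end{align*}
The density and the masses $w_j$ are strictly positive, and masses occur exactly when $n-m>2$. This is the measure of \cite{S}, normalised to have total mass one. (The factor $j!$ is missing in the arXiv version of \cite{S}.) Let
\begin{equation}\label{pk}
p_k(x)=\frac{\sqrt{(\frac n2)_k(\frac m2)_k}}{k!}
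\sum_{j=0}^k\frac{(-k)_j(a+ix)_j(a-ix)_j}{(\frac n2)_j(\frac m2)_j\,j!},
\end{equation}
a real polynomial of degree $k$ in $x^2$. We use two classical facts (\cite{W}; they are stated in \cite{GK}, \S2.2, for $(-1)^kp_k$). The $p_k$ are orthonormal in $L^2(\Sigma,\mu)$, and
\begin{equation}\label{rec}
-(a^2+x^2)p_k=\beta_kp_{k-1}-\alpha_kp_k+\beta_{k+1}p_{k+1},
\end{equation}
where $\beta_0=0$ and
\[
\alpha_k=k^2+(k+\tfrac n2)(k+\tfrac m2),\qquad
\beta_{k+1}=(k+1)\sqrt{(k+\tfrac n2)(k+\tfrac m2)}.
\]
We need their completeness in the following form. The argument is the standard one.

\begin{lemma}\label{complete}
Let $R$ be a finite sum of products of functions in $L^2(\Sigma,\mu)$ with polynomials. If $\int Rp_k\,d\mu=0$ for all $k$, then $R=0$ almost everywhere.
\end{lemma}

\begin{proof}
The polynomial $q(x)=\prod_{c+j<0}(x^2+(c+j)^2)$ vanishes at the mass points and is positive on $(0,\infty)$. By Stirling's formula the density of $\mu$ is $O(e^{-3x})$ at infinity. Hence $\int_0^\infty R(x)q(x)\cos(tx)\,d\mu(x)$ is holomorphic for $|\operatorname{Im}t|<1$. All its derivatives vanish at $t=0$, so it is zero, and $R=0$ a.e.\ on $(0,\infty)$. Polynomial interpolation then gives $R=0$ at the finitely many mass points.
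\end{proof}

\section{The $L$-invariants}

The kernel $K$ is invariant under $(z,w)\mapsto(e^{i\theta}z,e^{i\theta}w)$. So $\HH$ is the orthogonal sum of its subspaces $\PP_d$ of homogeneous polynomials of degree $d$, and the reproducing kernel $K_d$ of $\PP_d$ is the part of $K$ of degree $d$ in $z$. For real unit vectors $u\in S^{n-1}$, $v\in S^{m-1}$ and $-1<r<1$ we have $K(z,ruv^t)=(1-r\,u^tzv)^{-1}$, that is,
\begin{equation}\label{rankone}
K_d(z,uv^t)=(u^tzv)^d.
\end{equation}
Let $P=\int_L\pi(l)\,dl$ be the orthogonal projection onto the space $\HH^L$ of invariants.

\begin{prop}\label{basis}
The polynomials \eqref{rankone} span $\PP_d$. The vectors
\[
\varphi_k=\frac{Pz_{11}^{2k}}{N_k},\qquad
N_k=\frac{(\frac12)_k}{\sqrt{(\frac n2)_k(\frac m2)_k}},\qquad k\in\mathbb N,
\]
form an orthonormal basis of $\HH^L$. For real $z$,
\begin{equation}\label{phik}
\varphi_k(z)=\gamma_k\int_{S^{m-1}}|zv|^{2k}\,dv,\qquad
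\gamma_k=\sqrt{(\tfrac m2)_k/(\tfrac n2)_k}.
\end{equation}
\end{prop}

\begin{proof}
Let $S^d$ denote the $d$th symmetric power. The identity $\det(I-M)^{-1}=\sum_d\operatorname{tr}S^d(M)$ gives $K_d(z,w)=\operatorname{tr}(S^d(z)S^d(w^*))$. So every element of $\PP_d$ is a linear combination of matrix coefficients of $S^d(z)$. A symmetric power of $\mathbb C^n$ or $\mathbb C^m$ is spanned by the powers of real unit vectors, and $\langle S^d(z)v^{\otimes d},u^{\otimes d}\rangle=(u^tzv)^d$. This proves the first claim.

Since $n\geq2$, the group $L$ is transitive on $S^{n-1}\times S^{m-1}$. The polynomials \eqref{rankone} are thus the $L$-translates of $z_{11}^d$, and $\PP_d^L$ is spanned by
\[
Pz_{11}^d=\int_{S^{m-1}}\int_{S^{n-1}}(u^tzv)^d\,du\,dv.
\]
This is zero for odd $d$. For $d=2k$ we use the moments of the sphere,
\[
\int_{S^{n-1}}(u^ty)^{2k}\,du=\frac{(\frac12)_k}{(\frac n2)_k}|y|^{2k},\qquad y\in\mathbb R^n.
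\]
They give \eqref{phik}, and by \eqref{rankone} also
\[
\|Pz_{11}^{2k}\|^2=\langle Pz_{11}^{2k},z_{11}^{2k}\rangle=(Pz_{11}^{2k})(E_{11})=N_k^2.\qedhere
\]
\end{proof}

By Lemma \ref{complete} and Proposition \ref{basis}, there is a unitary operator
\[
T_0:\HH^L\to L^2(\Sigma,\mu),\qquad T_0\varphi_k=p_k.
\]
Since $\varphi_k$ is the only unit vector in $\PP_{2k}^L$ that is positive at $E_{11}$, our basis is that of \cite{S}. Up to the normalisation of $\mu$, so is our operator $T_0$.

\section{The Casimir element and the branching law}

Let $X_{ij}=\left(\begin{smallmatrix}0&E_{ij}\\E_{ij}^t&0\end{smallmatrix}\right)$, and let $Z$ run through the standard basis $E_{rs}-E_{sr}$ of the Lie algebra of $L$. The Casimir operator of $H$, for the invariant form $2\operatorname{tr}(XX')$, is
\[
\Cas=\frac14\Big(\sum_{i,j}\pi(X_{ij})^2-\sum_Z\pi(Z)^2\Big).
\]
On smooth vectors it is symmetric and commutes with $\pi(H)$. The polynomials \eqref{rankone} are smooth vectors, since they are derivatives of $K_w$ at $w=0$ and $\pi(h)K_w$ is smooth in $(h,w)$ by \eqref{coherent}. Differentiating the definition of $\pi$, and writing $\partial_{ij}=\partial/\partial z_{ij}$, we get
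\[
\pi(X_{ij})=R_{ij}-\partial_{ij},\qquad R_{ij}=z_{ij}+\sum_{r,s}z_{rj}z_{is}\partial_{rs}.
\]

\begin{prop}\label{jacobi}
We have $\Cas\varphi_k=\beta_k\varphi_{k-1}-\alpha_k\varphi_k+\beta_{k+1}\varphi_{k+1}$. Thus, on the span of the $\varphi_k$, the operator $T_0$ carries $\Cas$ to multiplication by $-(a^2+x^2)$.
\end{prop}

\begin{proof}
Let $d=2k$. Since $\Cas$ commutes with $P$ and $P\pi(Z)=0$,
\[
4\,\Cas Pz_{11}^d=P\sum_{i,j}(R_{ij}-\partial_{ij})^2z_{11}^d.
\]
From $R_{ij}z_{11}^d=z_{ij}z_{11}^d+d\,z_{1j}z_{i1}z_{11}^{d-1}$ we obtain
\begin{align*}
\textstyle\sum\partial_{ij}^2z_{11}^d&=d(d-1)z_{11}^{d-2},\\
\textstyle\sum R_{ij}\partial_{ij}z_{11}^d&=d^2z_{11}^d,\\
\textstyle\sum\partial_{ij}R_{ij}z_{11}^d&=\big(nm+d+d(n+m+d-1)\big)z_{11}^d=(d+n)(d+m)z_{11}^d.
\end{align*}
The remaining term $\sum R_{ij}^2z_{11}^d$ has degree $d+2$. Hence $\Cas\varphi_k$ is a combination of $\varphi_{k-1}$, $\varphi_k$ and $\varphi_{k+1}$. The first coefficient is $k(k-\frac12)N_{k-1}/N_k=\beta_k$ (the term is absent for $k=0$), and the second is $-\alpha_k$. The third is $\beta_{k+1}$ because $\Cas$ is symmetric. Now compare with \eqref{rec}.
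\end{proof}

We turn to the group. Let $F_x(t)={}_2F_1(a+ix,a-ix;\frac n2;t)$ be the Gauss hypergeometric function on $\mathbb C\setminus[1,\infty)$, and set
\begin{equation}\label{spherical}
\phi_x(h)=\int_{S^{m-1}}F_x(-|Bw|^2)\,dw,\qquad
x\in\Sigma,\quad h=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in H.
\end{equation}
This function is continuous in $(x,h)$ and equals $1$ for $h\in L$.

\begin{prop}\label{multiplier}
For $h\in H$ and $f\in\HH^L$,
\[
(T_0P\pi(h)f)(x)=\phi_x(h)\,(T_0f)(x)\qquad\text{for almost every }x.
\]
\end{prop}

\begin{proof}
We start from a known generating function. The binomial series gives
\[
\sum_k\frac{(\frac m2)_k(-k)_j}{k!}\,t^k=(\tfrac m2)_j\,(1-t)^{-m/2}\Big(\frac t{t-1}\Big)^j.
\]
Inserting this in \eqref{pk}, we find for small $t$ that
\begin{equation}\label{gen}
\sum_k\gamma_kp_k(x)t^k=(1-t)^{-m/2}F_x\Big(\frac t{t-1}\Big).
\end{equation}
The right hand side is holomorphic for $|t|<1$, where $\operatorname{Re}\frac t{t-1}<\frac12$. So for each $x$ the series converges to it locally uniformly in the unit disc.

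Let first $f=1$, and put $z=BD^{-1}\in\XX$. By \eqref{coherent}, $\langle\pi(h)1,\varphi_k\rangle=|\det D|^{-1}\varphi_k(z)$, and hence
\[
T_0P\pi(h)1=|\det D|^{-1}\sum_k\varphi_k(z)\,p_k\qquad\text{in }L^2(\Sigma,\mu).
\]
By \eqref{phik} and \eqref{gen}, the right hand side converges at every $x$ to
\[
|\det D|^{-1}\int_{S^{m-1}}(1-|zv|^2)^{-m/2}F_x\Big(\frac{|zv|^2}{|zv|^2-1}\Big)\,dv.
\]
Substitute $v=Dw/|Dw|$, for which $dv=|\det D|\,|Dw|^{-m}dw$. Then $zv=Bw/|Dw|$, and $1-|zv|^2=|Dw|^{-2}$ because $D^tD-B^tB=I_m$. The expression becomes $\phi_x(h)$, as claimed.

Next let $f=\varphi_j$. By Proposition \ref{jacobi}, $\varphi_j=Q(\Cas)1$, where $Q$ is the real polynomial with $Q(-a^2-x^2)=p_j(x)$. Therefore, for all $k$,
\[
\langle\pi(h)\varphi_j,\varphi_k\rangle=\langle\pi(h)1,Q(\Cas)\varphi_k\rangle
=\int_\Sigma\phi_x(h)p_j(x)p_k(x)\,d\mu(x).
\]
Lemma \ref{complete}, applied to $R(x)=(T_0P\pi(h)\varphi_j)(x)-\phi_x(h)p_j(x)$, proves the claim for $\varphi_j$. It follows for all $f$, since $P\pi(h)$ is bounded and multiplication operators are closed.
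\end{proof}

\begin{thm}\label{main}
For every $x\in\Sigma$ there is an irreducible unitary representation $(\pi_x,\HH_x)$ of $H$ with an $L$-fixed unit vector $v_x$ such that $\langle\pi_x(h)v_x,v_x\rangle=\phi_x(h)$. These representations are pairwise inequivalent, and the following statements hold.
\begin{enumerate}
\item Sending $f$ to the section $s_f(x)=f(x)v_x$ embeds $L^2(\Sigma,\mu)$ isometrically in $\int_\Sigma\HH_x\,d\mu(x)$.
\item With this identification, $T_0$ has exactly one extension to a unitary $H$-intertwining operator
\[
T:(\pi,\HH)\to\Big(\int_\Sigma\pi_x\,d\mu(x),\int_\Sigma\HH_x\,d\mu(x)\Big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The operators $M(h)=P\pi(h)P$ are contractions. They satisfy
\[
\sum_{r,s}c_r\overline{c_s}\,M(h_s^{-1}h_r)\geq0,\qquad \int_LM(glh)\,dl=M(g)M(h)
\]
for all $g,h,h_r\in H$ and $c_r\in\mathbb C$. By Proposition \ref{multiplier}, the numbers $\phi_x(h)$ satisfy the same bound and each of the same relations for almost every $x$. They do so for every $x$, since they are continuous in $x$ and $\mu$ has full support in $\Sigma$.

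In particular $\phi_x$ is positive definite. The Gelfand--Naimark--Segal construction gives a unitary representation $(\pi_x,\HH_x)$ with a cyclic unit vector $v_x$ whose matrix coefficient is $\phi_x$. This vector is $L$-fixed, as $\phi_x=1$ on $L$. The second relation says that $\int_L\pi_x(l)\pi_x(h)v_x\,dl=\phi_x(h)v_x$, so $\HH_x^L=\mathbb Cv_x$. An operator commuting with $\pi_x(H)$ therefore maps the cyclic vector to a multiple of itself, and is a scalar. Hence $\pi_x$ is irreducible, and its equivalence class determines $\phi_x$. In turn $\phi_x$ determines $x$, because \eqref{spherical} gives
\[
\phi_x(\exp tX_{11})=1-\frac{2(a^2+x^2)}{nm}\,t^2+O(t^4).
\]

The sections $x\mapsto\pi_x(h)v_x$ have continuous inner products, and those with $h$ in a countable dense set $H'\subset H$ are total in every fibre. They define the measurable structure of the direct integral, and (1) is clear.

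An intertwining extension of $T_0$ has to satisfy
\begin{equation}\label{T}
(T\pi(h)f)(x)=(T_0f)(x)\,\pi_x(h)v_x,\qquad h\in H,\ f\in\HH^L.
\end{equation}
The vectors $\pi(h)f$ are total in $\HH$, since $1$ is cyclic. This proves uniqueness. By Proposition \ref{multiplier},
\[
\langle\pi(h)f,\pi(g)f'\rangle=\int_\Sigma\phi_x(g^{-1}h)\,T_0f(x)\overline{T_0f'(x)}\,d\mu(x),
\qquad f,f'\in\HH^L,
\]
and this is also the inner product of the corresponding sections in \eqref{T}. So \eqref{T} defines an isometry $T$, which extends $T_0$ and intertwines the actions of $H$. Finally, let $s$ be a section orthogonal to the range of $T$. As $T_0$ is onto, $\langle s(x),\pi_x(h)v_x\rangle=0$ almost everywhere for each $h\in H'$. Hence $s=0$, and $T$ is unitary.
\end{proof}

\section{A subrepresentation of $\pi|_H$}

Assume now that $n-m>2$, so that $ic$ is a mass point of $\mu$. We recall the construction from \cite{S} (see \cite{Z2} for generalisations). Let $Y\subset\overline\XX$ be the manifold of real $n\times m$ matrices with $\eta^t\eta=I_m$. It is stable under $H$ and homogeneous under $L$. Let $\omega$ be its $L$-invariant probability measure. For $f\in C(Y)$ put
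\[
\tau(h)f(\eta)=\delta(h^{-1},\eta)^{2-n}f(h^{-1}\eta),\qquad
U_1f(z)=\int_Yf(\eta)K(z,\eta)\,d\omega(\eta).
\]

\begin{lemma}\label{equiv}
We have $U_1\tau(h)f=\pi(h)U_1f$ as holomorphic functions on $\DD$.
\end{lemma}

\begin{proof}
We claim that $d\omega(h\eta)=\delta(h,\eta)^{1-n}d\omega(\eta)$. Both $\delta$ and the Radon--Nikodym derivative are cocycles that are trivial on $L$, so we may assume $h\eta=\eta$. The map $\eta\mapsto W=\{(\eta v,v)\mid v\in\mathbb R^m\}$ identifies $Y$ with the manifold of maximal isotropic subspaces of $\mathbb R^{n,m}$. The tangent space at $W$ contains $\operatorname{Hom}(W,W^\perp/W)$, with quotient $\Lambda^2W^*$. Now $h$ acts on $W\cong\mathbb R^m$ by $C\eta+D$, and it acts orthogonally on the Euclidean space $W^\perp/W$ of dimension $n-m$. The absolute value of its Jacobian is thus $\delta(h,\eta)^{-(n-m)-(m-1)}$, which proves the claim.

Substitute $\eta=h\zeta$ in $U_1\tau(h)f(z)$. By \eqref{kernel},
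\[
K(z,h\zeta)=\delta(h^{-1},z)^{-1}K(h^{-1}z,\zeta)\,\delta(h,\zeta).
\]
The exponents of $\delta(h,\zeta)$ add up to $(n-2)+(1-n)+1=0$, and the lemma follows.
\end{proof}

\begin{lemma}\label{eigen}
The function $U_11$ equals $\sum_k\gamma_k\varphi_k$. It lies in $\HH^L$, and $T_0U_11$ is a nonzero function supported at $ic$.
\end{lemma}

\begin{proof}
The part of $U_11$ of degree $d$ is $\int_YK_d(\cdot,\eta)\,d\omega(\eta)\in\PP_d^L$. For $d=2k$ its inner product with $\varphi_k$ is $\int_Y\overline{\varphi_k}\,d\omega=\gamma_k$, by \eqref{phik}. On the other hand, $F_{ic}(t)={}_2F_1(\frac n2-1,\frac m2;\frac n2;t)$. By Pfaff's transformation, the right hand side of \eqref{gen} at $x=ic$ is ${}_2F_1(1,\frac m2;\frac n2;t)=\sum_k\gamma_k^2t^k$. Hence $p_k(ic)=\gamma_k$. So the $\gamma_k$ are the coefficients, in the basis $p_k$, of the indicator function of $\{ic\}$ divided by $\mu(\{ic\})$.
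\end{proof}

Let $V$ be the linear span of the functions $\tau(h)1$, $h\in H$.

\begin{thm}\label{embedding}
For $f\in V$, the functions $\zeta\mapsto U_1f(r\zeta)$ converge uniformly on $Y$ as $r\to1^-$. The formula
\[
\langle f,g\rangle_0=\lim_{r\to1^-}\int_Y\int_Yf(\eta)\overline{g(\zeta)}\det(I_n-r\zeta\eta^t)^{-1}\,d\omega(\eta)\,d\omega(\zeta)
\]
defines a $\tau$-invariant positive semidefinite form on $V$. Let $\mathcal H$ be the completion of $V$ modulo its null vectors. Then $U_1$ induces an isometric $H$-intertwining operator $U:\mathcal H\to\HH$, whose image is the summand at the point $ic=i(\frac12-\frac{n-m}4)$ in Theorem \ref{main}. In particular, $\mathcal H$ is irreducible.
\end{thm}

\begin{proof}
By \eqref{phik}, $0\leq\varphi_k\leq\gamma_k$ on $\overline\XX$, and $\sum\gamma_k^2<\infty$ by Lemma \ref{eigen}. So $U_11|_\XX$ extends continuously to $\overline\XX$. By Lemma \ref{equiv} the same holds for $U_1f$, $f\in V$, and this gives the uniform convergence.

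The two lemmas also show that $U_1V$ is the span of the vectors $\pi(h)U_11$ in $\HH$. By \eqref{T}, $T$ maps its closure onto the space of sections supported at $ic$. Write $(U_1f)_d=\int_Yf(\eta)K_d(\cdot,\eta)\,d\omega(\eta)$ for the component of $U_1f$ in $\PP_d$. Since $K(r\zeta,\eta)=\sum_dr^dK_d(\zeta,\eta)$ uniformly on $Y\times Y$, the double integral equals
\[
\sum_dr^d\langle(U_1f)_d,(U_1g)_d\rangle.
\]
Hence $\langle f,g\rangle_0=\langle U_1f,U_1g\rangle$, and the remaining assertions follow.
\end{proof}

\end{document}
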